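\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Capital Cost of an Unknown Law\\ in Controlled Ruin Models}
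\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an insurer who starts with capital \(x\), revises its reinsurance and investment in every period, and knows the law of claims and returns only through \(n\) historical observations. If the law were known, the minimal ruin probability would be of order \(e^{-\gamma x}\). We determine how much of the capital is lost because it is not.

A decision fixed in advance loses a constant fraction of \(x\) when \(n=o(x)\). A policy that keeps learning attains the optimal exponent \(\gamma\) for all laws at once, even with no data. Our main theorem identifies the remaining loss. When prices are linear and \(n/\sqrt x\to\nu\), it equals \((\omega_\nu+o(1))\sqrt x\), where \(\omega_\nu\) is an explicit Gaussian width penalized by relative entropy. One nonparametric policy attains this constant for every law in the model, and no policy improves on it throughout a family of laws that share the same typical path to ruin. Thus learning multiplies the ruin probability by a stretched exponential, and the critical amount of data for a ruin tolerance \(\delta\) is \(\sqrt{\log(1/\delta)}\). Under quadratic prices the loss is logarithmic, and we find its exact constant as well. We also extend the optimal capital profile of Henkes, van Parys and Zwart to controlled risk processes.
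\end{abstract}

\section{Introduction}

Lundberg's inequality bounds the probability of ruin by an exponential function of the initial capital \(x\). It remains the right estimate when the insurer can reinsure and invest. If the law \(P\) of claims and returns is known and one-period losses are bounded by \(b\), then
\begin{equation}\label{eq:oracle}
 e^{-\gamma(P)(x+b)}\le \inf_\pi\psi^\pi_P(x)\le e^{-\gamma(P)x}.
\end{equation}
Here \(\psi^\pi_P(x)\) is the ruin probability under a dynamic policy \(\pi\), and \(\gamma(P)\) is the largest adjustment coefficient that a constant action can produce. Results of this type go back to \cite{browne,gaier,hipp_schmidli}; see also \cite{asmussen_albrecher,schmidli}. The action that gives the upper bound depends on \(P\), which an insurer does not know.

This paper asks what remains of \eqref{eq:oracle} when \(P\) is unknown. We measure a policy by
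\begin{equation}\label{eq:Delta}
 \Delta^\pi_P(x):=x+\frac{\log\psi^\pi_P(x)}{\gamma(P)},
\end{equation}
so that \(\psi^\pi_P(x)=\exp\{-\gamma(P)(x-\Delta^\pi_P(x))\}\). Up to a bounded term, an insurer who knows \(P\) is equally safe with \(\Delta^\pi_P(x)\) less capital. Ordinary consistency arguments say nothing about \(\Delta\). On the event of ruin, the observations made during operation follow an exponentially tilted law rather than \(P\) \cite{asmussen1982}. The learner is therefore given misleading data on the one event that matters.

Our starting point is the work of Henkes, van Parys and Zwart \cite{hvz}. They choose a capital buffer for an uncontrolled random walk from a statistic of \(n\) observations, and require that ruin have probability \(e^{-cn}\), jointly over the data and the future. They show that plug-in calibration fails, and that the threshold between safe and unsafe buffers is \(nf^*\), where
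\begin{equation}\label{eq:hvz}
 f^*(c,q)=\sup_P\frac{(c-I_P(q))_+}{\gamma(P)}
\end{equation}
and \(I_P\) is the rate function of the statistic. We keep their joint criterion. As in the related work \cite{gerrard_tsanakas,vanparys}, their decision is taken once. We allow decisions to be revised, and we go beyond the exponential scale.

Several other lines of work are related. Reinsurance and investment with learning have been studied in Bayesian models with a utility criterion \cite{bauerle_leimcke}. Riou, Honda and Sugiyama \cite{riou} study ruin when there are finitely many actions and only the outcome of the chosen one is seen. There no policy matches the informed benchmark. In queueing theory, some scheduling rules attain the optimal overflow exponent without using the input law \cite{stolyar_ramanan,venkataramanan_lin}. To our knowledge, the size of \(\Delta\) for the best learning policy has not been determined before.

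Our tools come from online learning \cite{cesabianchi_lugosi}. The description of achievable regret bounds by an expected maximum is due to Cover \cite{cover}; see \cite{foster} for penalized versions. Gaussian potentials appear in \cite{kobzar,mcmahan_orabona}. That flat problems have square-root regret and curved ones logarithmic regret is shown in \cite{abernethy,takimoto_warmuth}. These results concern a given set of competitors and a fixed horizon. Ruin involves an exponential moment of the regret, at a stopping time, under a tilted law that the policy does not know. The relevant competitors also have to be identified, and their penalties come from the historical data.

We now describe our results and the layout of the paper. Section~\ref{sec:formulation} sets up the model and associates with each \(P\) its \emph{ruin law} \(R\), the law of the observations on a typical path to ruin. Many laws can have the same ruin law. They form a family \(\{P_z:z\in F\}\), indexed by their optimal actions. Section~\ref{sec:fixed} shows that a decision fixed in advance has \(\Delta\) of order \(x\) when \(n=o(x)\). Section~\ref{sec:first-order} shows that gradient descent on the realized losses has \(\Delta=O(\sqrt x)\) with no data. It follows that \eqref{eq:hvz} remains the optimal capital profile for controlled processes, with \(\gamma(P)\) the coefficient of an informed controller.

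Section~\ref{sec:main} contains the main theorem. For losses that are linear in the action, and \(n/\sqrt x\to\nu\),
\begin{equation}\label{eq:intro-main}
 \inf_\pi\sup_{z\in F}\frac{\Delta^\pi_{P_z}(x)}{\sqrt x}\ \longrightarrow\
 \omega_\nu(R)=\sup_Q\ \E\max_{z\in F}\Big\{\ip zN-\nu\,\frac{D(Q\|P_z)}{\gamma(P_z)}\Big\},
\end{equation}
where \(N\) is a centred Gaussian vector determined by \(R\). A single policy attains the limit for every \(R\). The penalty in \eqref{eq:intro-main} is the ratio of information cost to adjustment coefficient that appears in \eqref{eq:hvz}. The Gaussian term is the cost of learning during operation. The constant is positive for every finite \(\nu\) as soon as the informed insurer uses some risky instrument at an intermediate level. In that case no learning policy satisfies Lundberg's inequality with the optimal exponent, even with a polynomial prefactor, for all of these laws.

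Section~\ref{sec:quadratic} treats quadratic prices, where the cost is an explicit multiple of \(\log x\). Section~\ref{sec:examples} gives examples.

\subsection*{Notation}

Relative entropy is \(D(Q\|P)\), and \(|\cdot|\) is the Euclidean norm. For matrices, \(\ip UV=\tr(U^\top V)\). We write \(\Prob_{Q,R}\) and \(\E_{Q,R}\) when the historical sample is i.i.d.\ with law \(Q\) and the future observations are i.i.d.\ with law \(R\). A single subscript refers to the future observations or to one generic observation. Constants \(C\), and those in \(O(\cdot)\) and \(o(\cdot)\), may depend on the model and on the laws under discussion, but not on the policy.

\section{Problem formulation}\label{sec:formulation}

\paragraph{Ruin model.} Actions lie in a compact convex set \(Z\subset\R^d\) of diameter \(d_Z\). In period \(t\) the insurer chooses \(z_t\in Z\), observes \(\xi_t\), and loses \(\ell(z_t,\xi_t)\). The \(\xi_t\) are i.i.d.\ with law \(P\). The function \(\ell\) is known and is convex in the action, with a measurable subgradient \(\nabla\ell\). We abbreviate \(\ell(z,\xi)\) to \(\ell(z)\) inside expectations. The main case is that of \emph{linear prices},
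\begin{equation}\label{eq:linear}
 \xi=(A,Y)\in\R\times\R^d,\qquad \ell(z,\xi)=A-\ip zY .
\end{equation}
Here \(A\) is the gross claim amount minus the premium. The coordinate \(Y_j\) is the excess return of an asset, or the recovery under a reinsurance contract minus its price. Put
\[
 S_t=\sum_{s\le t}\ell(z_s,\xi_s),\qquad L_t(z)=\sum_{s\le t}\ell(z,\xi_s),\qquad \Reg_t(z)=S_t-L_t(z).
\]
With capital \(x\ge0\), ruin occurs at \(\tau=\inf\{t:S_t>x\}\).

\begin{assumption}[Model class]\label{ass:class}
The class \(\mathcal P\) consists of all laws \(P\) with the following properties.
\begin{itemize}
\item[(i)] For some \(b<\infty\), almost surely \(|\ell(z,\xi)|\le b\) and \(|\nabla\ell(z,\xi)|\le b\) for all \(z\in Z\).
\item[(ii)] For every \(z\in Z\), the loss \(\ell(z,\xi)\) takes each sign with positive probability.
\item[(iii)] \(\E_P\ell(z)<0\) for some \(z\in Z\).
\end{itemize}
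\end{assumption}

The bound \(b\) may depend on \(P\) and is not known to the insurer. Condition (ii) excludes arbitrage and actions that are sure to lose. Define
\[
 \gamma(P)=\max\Big\{\theta\ge0:\min_{z\in Z}\E_Pe^{\theta\ell(z)}\le1\Big\}.
\]
This is positive by (iii), and finite by (ii) and compactness. By continuity the minimum equals one at \(\theta=\gamma(P)\). We call a minimizer \(z^*\) an \emph{optimal action}.

\paragraph{Observation model.} Before operating, the insurer sees a sample \(\xi'_1,\dots,\xi'_n\) from \(P\), independent of the future. The case \(n=0\) is allowed. A \emph{policy} chooses \(z_t\) as a measurable function of \(x\), the sample, \(\xi_1,\dots,\xi_{t-1}\), and an independent random seed.

\paragraph{Objective.} The ruin probability \(\psi^\pi_P(x)=\Prob_{P,P}\{\tau<\infty\}\) is taken over both the sample and the future. We want one policy that makes the \emph{lost capital} \eqref{eq:Delta} small for all \(P\in\mathcal P\).

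The analysis rests on a change of measure. For a law \(R\) satisfying (i) and (ii), write
\[
 \bar\ell(z)=\E_R\ell(z),\qquad m=\min_{z\in Z}\bar\ell(z),\qquad F=\argmin_{z\in Z}\bar\ell(z).
\]
We call \(R\) a \emph{ruin law} if \(m>0\). In that case, for each \(z\in Z\), the strictly convex function \(\theta\mapsto\E_Re^{-\theta\ell(z)}\) starts at one, decreases at first, and tends to infinity. It therefore returns to one at a unique \(\theta_z>0\). Its slope there is positive and continuous in \(z\), so \(z\mapsto\theta_z\) is Lipschitz on \(Z\). Define the probability law \(P_z\) by
\[
 \dd P_z=e^{-\theta_z\ell(z,\cdot)}\,\dd R .
\]

\begin{lemma}[Laws with a common ruin law]\label{lem:fibre}
If \(P\in\mathcal P\) has optimal action \(z^*\), then \(\dd R=e^{\gamma(P)\ell(z^*,\cdot)}\dd P\) is a ruin law and does not depend on the choice of \(z^*\). Moreover \(z^*\in F\) and \(P=P_{z^*}\). Conversely, if \(R\) is a ruin law and \(z\in F\), then \(P_z\in\mathcal P\), \(\gamma(P_z)=\theta_z\), and \(z\) is an optimal action for \(P_z\).
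\end{lemma}

\begin{proof}
Write \(\gamma=\gamma(P)\). For \(z\in Z\) and \(s\in[0,1]\), convexity of \(\ell\) gives
\[
 \E_Pe^{\gamma((1-s)\ell(z^*)+s\ell(z))}\ge\E_Pe^{\gamma\ell((1-s)z^*+sz)}\ge1,
\]
with equality at \(s=0\). Differentiating there shows \(\bar\ell(z)\ge\bar\ell(z^*)\), so \(z^*\in F\). If \(z\) is also optimal, strict convexity of the exponential forces \(\ell(z,\xi)=\ell(z^*,\xi)\) almost surely, so \(R\) is unique. The number \(m\) is the slope at \(\gamma\) of the strictly convex function \(\theta\mapsto\E_Pe^{\theta\ell(z^*)}\), which equals one at \(0\) and at \(\gamma\). Hence \(m>0\). Clearly \(\theta_{z^*}=\gamma\) and \(P=P_{z^*}\).

Conversely, let \(z\in F\). Then \(\E_{P_z}e^{\theta_z\ell(z)}=1\), which implies (iii). For \(z'\in Z\) and \(\theta\ge0\), Jensen's inequality gives
\[
 \E_{P_z}e^{\theta\ell(z')}=\E_Re^{\theta\ell(z')-\theta_z\ell(z)}\ge e^{(\theta-\theta_z)m}.
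\]
Thus \(\gamma(P_z)=\theta_z\) and \(z\) is optimal.
\end{proof}

We call \(\{P_z:z\in F\}\) the \emph{fibre} of \(R\). Under linear prices with \(z^*\) interior to \(Z\), we have \(\E_RY=0\) and \(F=Z\). This is the familiar fact that the optimal exponential tilt is a martingale measure \cite{frittelli}. Every action is then optimal for some law in the fibre.

\begin{proposition}[Ruin and regret]\label{prop:regret}
Let \(P\in\mathcal P\) have coefficient \(\gamma\), optimal action \(z^*\) and ruin law \(R\). For every policy, and conditionally on the sample,
\begin{equation}\label{eq:tau}
 \Prob_R\{\tau>t\}\le\exp\Big\{-\frac{(mt-x)^2}{2b^2t}\Big\}\qquad\text{for integers }t> x/m .
\end{equation}
Moreover,
\begin{gather}
 e^{\gamma\Delta^\pi_P(x)}=\E_{P,R}\,e^{\gamma(x-L_\tau(z^*))}\le\E_{P,R}\,e^{\gamma\Reg_\tau(z^*)},\label{eq:identity}\\
 \Delta^\pi_P(x)\ge x-m\E_{P,R}\tau\ge-b+\E_{P,R}\sum_{t\le\tau}\big(\bar\ell(z_t)-m\big).\label{eq:jensen}
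\end{gather}
\end{proposition}

\begin{proof}
Under \(R\), the process \(S_t-\sum_{s\le t}\bar\ell(z_s)\) is a martingale whose increments range over intervals of length \(2b\), and \(\bar\ell(z_s)\ge m\). Since \(\tau>t\) implies \(S_t\le x\), the Azuma--Hoeffding inequality gives \eqref{eq:tau}. In particular \(\tau\) is finite and integrable under \(R\). The likelihood ratio of \(P\) to \(R\) at time \(\tau\) is \(e^{-\gamma L_\tau(z^*)}\). This gives the equality in \eqref{eq:identity}, and \(S_\tau>x\) gives the inequality. Jensen's inequality and Wald's identity give the first bound in \eqref{eq:jensen}. The second follows from \(\E\sum_{t\le\tau}\bar\ell(z_t)=\E S_\tau\le x+b\).
\end{proof}

The constant action \(z^*\) has zero regret, so \eqref{eq:identity} and \eqref{eq:jensen} prove \eqref{eq:oracle}. We record two consequences of \eqref{eq:tau}, valid for every \(a>0\):
\begin{equation}\label{eq:tau-moments}
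 \E_R\big(\tau-\lfloor x/m\rfloor\big)_+\le C(1+\sqrt x),\qquad \E_Re^{a\sqrt\tau}\le e^{C_a(1+\sqrt x)} .
\end{equation}

\section{Decisions fixed in advance lose a fraction of the capital}\label{sec:fixed}

Call a policy \emph{fixed} if it selects one action from the historical sample and keeps it forever. Estimating \(P\) and using the optimal action of the estimate is an example. Such a policy faces a simple obstacle. A sample that points to the wrong action has probability at least \(e^{-Cn}\), while the wrong action multiplies the ruin probability by a factor exponential in \(x\).

\begin{proposition}[Fixed policies need a sample of order \(x\)]\label{prop:fixed}
Let \(P,P'\in\mathcal P\) be equivalent laws with bounded log-likelihood ratio and no common optimal action. Any two distinct laws in one fibre are such a pair. There are \(\kappa,C>0\) such that every fixed policy satisfies
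\[
 \max\{\Delta^\pi_P(x),\Delta^\pi_{P'}(x)\}\ge\kappa x-C(n+1).
\]
\end{proposition}

\begin{proof}
Let \(\gamma(P,z)=\max\{\theta\ge0:\E_Pe^{\theta\ell(z)}\le1\}\). This function is upper semicontinuous in \(z\), and it equals \(\gamma(P)\) only at optimal actions. By compactness there is \(\kappa>0\) such that every \(z\) satisfies
\[
 \gamma(P,z)\le(1-\kappa)\gamma(P)\qquad\text{or}\qquad\gamma(P',z)\le(1-\kappa)\gamma(P').
\]
When the sample has law \(P\), the selected action satisfies one of these two inequalities with probability at least \(1/2\). Under the law to which that inequality refers, this event has probability at least \(e^{-Cn}/2\).

The constant action \(z\) leads to ruin under \(P\) with probability at least \(e^{-\gamma(P,z)(x+b)}\). This is \eqref{eq:oracle} for the action set \(\{z\}\) if \(\E_P\ell(z)<0\), and otherwise ruin is certain. The same holds for \(P'\). Multiplying the two probabilities proves the bound. Finally, if two laws in one fibre share an optimal action \(z\), both equal \(P_z\) by Lemma~\ref{lem:fibre}.
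\end{proof}

\section{Learning during operation attains the optimal exponent}\label{sec:first-order}

Inequality \eqref{eq:identity} suggests making the regret small on every path. The \emph{gradient policy} starts from any \(z_1\in Z\) and sets
\[
 z_{t+1}=\Pi_Z\bigg(z_t-\frac{d_Z\,g_t}{(2\sum_{s\le t}|g_s|^2)^{1/2}}\bigg),\qquad g_t=\nabla\ell(z_t,\xi_t).
\]
Here \(\Pi_Z\) is the Euclidean projection and \(0/0=0\). It is known \cite{orabona,streeter_mcmahan} that for every sequence of convex losses, every \(t\) and every \(z\in Z\),
\begin{equation}\label{eq:ogd}
 \Reg_t(z)\le d_Z\Big(2\sum_{s\le t}|g_s|^2\Big)^{1/2}.
\end{equation}

\begin{theorem}[No data are needed on the exponential scale]\label{thm:first-order}
For every \(P\in\mathcal P\), the gradient policy satisfies \(\Delta^\pi_P(x)\le C(1+\sqrt x)\) for all \(x\ge0\).
\end{theorem}

\begin{proof}
By \eqref{eq:ogd}, \(\Reg_\tau(z^*)\le d_Zb\sqrt{2\tau}\). Apply \eqref{eq:identity} and \eqref{eq:tau-moments}.
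\end{proof}

The gradient policy takes no account of risk. It pursues the smallest average loss, and by \eqref{eq:ogd} it also attains the best long-run profit rate. It is nevertheless optimal for ruin on the exponential scale. On a path to ruin the observations look like \(R\), and by Lemma~\ref{lem:fibre} the action \(z^*\) has the smallest average loss under \(R\).

\begin{remark}[Unbounded losses]
Suppose only that \(|\ell|\) and \(|\nabla\ell|\) are bounded by a variable \(G(\xi)\) with all exponential moments, as for Gaussian claims and returns. If \(\theta>0\) and \(\E_Pe^{\theta\ell(z)}<1\) for some \(z\), the gradient policy still has \(\psi^\pi_P(x)\le Ce^{-\theta x}\). Indeed, for large \(k\) and small \(\varepsilon>0\), the variables
\[
 X_s=\ell(z,\xi_s)+\sqrt2\,d_Z(G(\xi_s)-k)_++\varepsilon
\]
satisfy \(\E_Pe^{\theta X_s}\le1\). By \eqref{eq:ogd} and Minkowski's inequality,
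\[
 S_t\le\sum_{s\le t}X_s+\sqrt2\,d_Zk\sqrt t-\varepsilon t\le\sum_{s\le t}X_s+\frac{d_Z^2k^2}{2\varepsilon}.
\]
Lundberg's inequality for the walk with increments \(X_s\) gives the claim.
\end{remark}

Data are still needed to decide how much capital to hold. The next result shows that the answer of \cite{hvz} carries over, and that revealing \(P\) to the controller would not reduce it to first order. Let \(\mathcal C\subset\mathcal P\). Suppose that under each \(P\in\mathcal C\), a statistic \(Q_n\) of the sample satisfies a large-deviation principle with speed \(n\) and good rate function \(I_P\). A capital rule and a policy are \emph{safe at exponent \(c\)} if the ruin probability is at most \(e^{-cn+o(n)}\) under every \(P\in\mathcal C\).

\begin{corollary}[Capital profile for controlled processes]\label{cor:capital}
Define \(f^*\) by \eqref{eq:hvz}, with the supremum over \(\mathcal C\) and with \(\gamma(P)\) as in Section~\ref{sec:formulation}. If \(f\ge f^*(c,\cdot)\) is lower semicontinuous, then the capital \(nf(Q_n)\) with the gradient policy is safe at exponent \(c\). If \(f\ge0\) is continuous at \(q_0\) and \(f(q_0)<f^*(c,q_0)\), then no policy makes \(nf(Q_n)\) safe, even one that knows \(P\).
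\end{corollary}

\begin{proof}
We follow \cite[Proposition~2.2]{hvz}. For \(0<\theta<\gamma(P)\), Theorem~\ref{thm:first-order} bounds the ruin probability by \(C\,\E e^{-n\theta f(Q_n)}\). By the upper bound in Varadhan's lemma \cite[Lemma~4.3.6]{dembo_zeitouni}, applied to truncations of \(f\), its decay rate is at least
\[
 \inf_q\{I_P(q)+\theta f(q)\}\ge c\,\theta/\gamma(P).
\]
Let \(\theta\uparrow\gamma(P)\). For the converse, choose \(P\) and an open set \(U\ni q_0\) with \(I_P(q_0)+\gamma(P)\sup_Uf<c\). Given the sample, \eqref{eq:oracle} bounds the ruin probability of any policy from below by \(\exp\{-\gamma(P)(nf(Q_n)+b)\}\). The large-deviation lower bound for \(\{Q_n\in U\}\) finishes the proof.
\end{proof}

\section{The exact cost under linear prices}\label{sec:main}

Throughout this section the loss is given by \eqref{eq:linear}. We enlarge \(b\) so that \(|\xi|\le b\) almost surely.

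\begin{definition}[Penalized width]\label{def:omega}
Let \(R\) be a ruin law and let \(N\) be a centred Gaussian vector with covariance \(\Cov_R(Y)/m\). For \(0\le\nu<\infty\), set
\[
 \omega_\nu(R)=\sup_{Q:\,D(Q\|R)<\infty}\ \E\max_{z\in F}\Big\{\ip zN-\nu\,\frac{D(Q\|P_z)}{\theta_z}\Big\},
\]
and set \(\omega_\infty(R)=0\).
\end{definition}

Taking \(Q=P_z\) shows that \(\omega_\nu\ge0\). With no data, \(\omega_0(R)=\E\max_{z\in F}\ip zN\) is a Gaussian width of \(F\).

\begin{theorem}[Exact cost of an unknown law]\label{thm:main}
Let \(x\to\infty\) and let \(n=n(x)\) satisfy \(n/\sqrt x\to\nu\in[0,\infty]\).
\begin{itemize}
\item[(a)] For every ruin law \(R\) and every policy \(\pi\), even one that knows \(R\),
\[
 \liminf_{x\to\infty}\ \sup_{z\in F}\frac{\Delta^\pi_{P_z}(x)}{\sqrt x}\ge\omega_\nu(R).
\]
\item[(b)] The policy \(\pi^*\) of Section~\ref{subsec:policy} uses only \(Z\), \(x\) and the observations. For every ruin law \(R\) it satisfies
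\[
 \limsup_{x\to\infty}\ \sup_{z\in F}\frac{\Delta^{\pi^*}_{P_z}(x)}{\sqrt x}\le\omega_\nu(R).
\]
\end{itemize}
In particular, for every \(P\in\mathcal P\) with ruin law \(R\),
\[
 \psi^{\pi^*}_P(x)\le\exp\big\{-\gamma(P)\big(x-\omega_\nu(R)\sqrt x\big)+o(\sqrt x)\big\}.
\]
\end{theorem}

The next proposition shows that \(\sqrt x\) is the critical amount of data. Its proof, in Appendix~\ref{app:proofs}, does not use Theorem~\ref{thm:main}.

\begin{proposition}[The value of historical data]\label{prop:data}
If the fibre of \(R\) is a single law, then \(\omega_\nu(R)=0\) for all \(\nu\). Otherwise there is \(C\) such that
\[
 \frac1{C(1+\nu)}\le\omega_\nu(R)\le\frac C{1+\nu},\qquad 0\le\nu<\infty .
\]
The second case holds whenever an optimal action is an inner point of a segment in \(Z\) along which the loss is not almost surely constant.
\end{proposition}

Before the proof of the theorem, we explain the formula. Under every law in the fibre, ruin takes about \(x/m\) periods, and the observations during that time look like \(R\). They do not reveal which \(P_z\) is in force. Under \(R\), all actions in \(F\) have the same mean loss. In hindsight, however, action \(z\) gains about \(\sqrt x\ip zN\) from a fluctuation that no policy can anticipate. By \eqref{eq:identity}, this gain is lost capital if the true law is \(P_z\). Only the historical sample distinguishes the laws in the fibre. If it looks like \(Q\), it discounts \(P_z\) by the factor \(e^{-nD(Q\|P_z)}\), which is worth \(nD(Q\|P_z)/\theta_z\) units of capital. The two effects are comparable when \(n\) is of order \(\sqrt x\).

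\subsection{No policy does better}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For \(\nu=\infty\) the claim follows from \eqref{eq:jensen}. Let \(\nu<\infty\). Fix a finite set \(F_0\subset F\) and a law \(Q\) with \(D(Q\|R)<\infty\). All expectations in this proof are under \(\Prob_{Q,R}\). For \(z\in F_0\), put
\[
 V_z=x-L_\tau(z)-\frac1{\theta_z}\sum_{i=1}^n\log\frac{\dd Q}{\dd P_z}(\xi_i').
\]
Changing the law of the sample in \eqref{eq:identity} gives \(\E e^{\theta_zV_z}\le\exp\{\theta_z\Delta^\pi_{P_z}(x)\}\). Since \(v_+\le e^{\theta v}/\theta\) for \(\theta>0\),
\begin{equation}\label{eq:maxV}
 \E\max_{z\in F_0}V_z\le\max_{z\in F_0}\Delta^\pi_{P_z}(x)+\sum_{z\in F_0}\frac1{\theta_z}.
\end{equation}

We bound the left side from below. Let \(T=\lfloor x/m\rfloor\) and \(\Gamma=x-m\E\tau\). As in the proof of \eqref{eq:jensen}, \(\Gamma\ge-b\). By \eqref{eq:tau-moments},
\[
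 \E|\tau-T|=\E(T-\tau)+2\E(\tau-T)_+\le\Gamma/m+C\sqrt x .
\]
For \(z\in F\), the process \(W_t(z)=L_t(z)-mt\) is a centred random walk with step variance at most \(b^2\). Hence \(\E|W_\tau(z)-W_T(z)|\le b\,(\E|\tau-T|)^{1/2}\). By the law of large numbers in \(L^1\), and since \(n=O(\sqrt x)\), the sum in the definition of \(V_z\) differs from \(nD(Q\|P_z)\) by \(o(\sqrt x)\) in \(L^1\). Therefore
\[
 \E\max_{z\in F_0}V_z\ge\Gamma-|F_0|\,b\Big(\frac\Gamma m+C\sqrt x\Big)^{1/2}
 +\E\max_{z\in F_0}\Big\{-W_T(z)-\frac{nD(Q\|P_z)}{\theta_z}\Big\}-o(\sqrt x).
\]
The first two terms add up to at least \(-Cx^{1/4}\), whatever the value of \(\Gamma\ge-b\). In the third term,
\[
 -W_T(z)=\Big\langle z,\sum_{t\le T}(Y_t-\E_RY)\Big\rangle-\sum_{t\le T}(A_t-\E_RA).
\]
The last sum has mean zero and does not depend on \(z\), so it drops out. The first sum, divided by \(\sqrt x\), converges in law to \(N\) and is bounded in \(L^2\). With \eqref{eq:maxV} we obtain
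\[
 \liminf_{x\to\infty}\max_{z\in F_0}\frac{\Delta^\pi_{P_z}(x)}{\sqrt x}\ge\E\max_{z\in F_0}\Big\{\ip zN-\nu\frac{D(Q\|P_z)}{\theta_z}\Big\}.
\]
The expression in braces is continuous in \(z\). Let \(F_0\) increase to a dense subset of \(F\), and take the supremum over \(Q\).
\end{proof}

\subsection{A policy that attains the bound}\label{subsec:policy}

The policy acts as if ruin were under way. It treats its first observations as a sample from \(R\), and it treats the historical data as a sample from some law in the fibre of \(R\). A safeguard limits the damage when this premise is false.

For \(x<3\) use the gradient policy. Otherwise set
\[
 K=\sqrt{\log x},\qquad t_0=\lceil x^{3/4}\rceil,\qquad v=x^{9/10}.
\]
Discard historical observations if necessary so that \(n\le K\sqrt x\). This does not change \(\nu\). Let \(q\in\R^{1+d}\) be the mean of the retained sample, with \(q=0\) if \(n=0\).

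\paragraph{Pilot phase.} Run the gradient policy for \(t_0\) periods, and let \(\widehat R\) be the empirical law of \(\xi_1,\dots,\xi_{t_0}\). Compute
\[
 \widehat m=\min_{z\in Z}\E_{\widehat R}\ell(z),\qquad V=\E_{\widehat R}YY^\top,\qquad
 \widehat I(q)=\max_{|\lambda|\le K}\big\{\ip\lambda q-\log\E_{\widehat R}e^{\ip\lambda\xi}\big\},
\]
and let \(\widehat\theta_z\) be the positive root of \(\E_{\widehat R}e^{-\theta\ell(z)}=1\). If \(\widehat m\le0\), or if one of these roots does not exist, go to the final phase. Otherwise set \(T=\lceil(x+x^{19/20})/\widehat m\rceil\) and
\begin{equation}\label{eq:phi}
 \phi(z)=n\Big\{\frac{\widehat I(q)}{\widehat\theta_z}+\ell(z,q)\Big\}+K\sqrt x\,\big\{\E_{\widehat R}\ell(z)-\widehat m\big\}.
\end{equation}

\paragraph{Main phase.} Number the next periods \(s=1,\dots,T\), and let \(y_s=Y_1+\dots+Y_s\) in this numbering. With \(g\) a standard Gaussian vector in \(\R^d\), define
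\[
 h(y)=\max_{z\in Z}\{\ip zy-\phi(z)\},\qquad
 u_s(y)=\E\,h\big(y+((T-s)V+v\,\mathrm{Id})^{1/2}g\big),
\]
where the expectation is over \(g\) only. Play \(z_s=\nabla u_s(y_{s-1})\). This action lies in \(Z\), because \(\nabla h\in Z\) almost everywhere and \(Z\) is convex. Leave the phase early if its regret \(\max_{z\in Z}\sum_{j\le s}\ip{z-z_j}{Y_j}\) exceeds \(\sqrt x\log^2x\).

\paragraph{Final phase.} Restart the gradient policy and run it forever.

\medskip
By \eqref{eq:ogd} and the exit rule, on every path and for all \(t\ge1\) and \(z\in Z\),
\begin{equation}\label{eq:safeguard}
 \Reg_t(z)\le\sqrt x\log^2x+C\sqrt t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix \(R\). In Steps 1--3 we condition on the historical sample, so that \(q\) is fixed with \(|q|\le b\), and the future has law \(R\). All estimates are uniform in \(q\) and in \(z\in Z\). For \(0<k\le\infty\), put
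\[
 I_k(q)=\sup_{|\lambda|\le k}\big\{\ip\lambda q-\log\E_Re^{\ip\lambda\xi}\big\},\qquad
 J_k(q,z)=\frac{I_k(q)}{\theta_z}+\ell(z,q).
\]
The function \(J_k\) increases with \(k\). It is nonnegative once \(k\ge\max_Z\theta_z|(1,-z)|\), as the choice \(\lambda=-\theta_z(1,-z)\) shows.

\emph{Step 1: the pilot estimates.} Let \(\varepsilon=x^{-1/10}\). Let \(\mathcal G_1\) be the event that \(|\E_{\widehat R}f-\E_Rf|\le\varepsilon\) for every coordinate \(f\) of \(\xi\) and of \(YY^\top\), and for every \(f=e^{\ip\lambda\xi}\) with \(|\lambda|\le K\). The exponentials lie between \(x^{-o(1)}\) and \(x^{o(1)}\), and their Lipschitz constant in \(\lambda\) is \(x^{o(1)}\). Hoeffding's inequality on a grid of polynomially many values of \(\lambda\) gives
\[
 \Prob_R(\mathcal G_1^c)\le\exp\{-t_0\varepsilon^2x^{-o(1)}\}=\exp\{-x^{11/20-o(1)}\}.
\]
Write \(V_0=\E_RYY^\top\). On \(\mathcal G_1\) we have
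\[
 \widehat m=m+O(\varepsilon),\qquad V=V_0+O(\varepsilon),\qquad|\widehat I(q)-I_K(q)|\le\varepsilon x^{o(1)}.
\]
The slope of \(\theta\mapsto\E_Re^{-\theta\ell(z)}\) at \(\theta_z\) is bounded away from zero. Its empirical version is therefore below one at \(\theta_z-C\varepsilon\) and above one at \(\theta_z+C\varepsilon\), so \(\widehat\theta_z\) exists and equals \(\theta_z+O(\varepsilon)\). Thus, for large \(x\), the main phase is entered on \(\mathcal G_1\). Since \(n\le K\sqrt x\) and \(0\le I_K(q)\le2bK\),
\begin{equation}\label{eq:phi-approx}
 \phi(z)=nJ_K(q,z)+K\sqrt x\,(\bar\ell(z)-m)+o(\sqrt x).
\end{equation}
In particular \(-o(\sqrt x)\le\phi\le C\sqrt x\log x\). Also \(T/x\to1/m\), and \(T\ge(x+x^{19/20}/2)/m\) for large \(x\).

\emph{Step 2: regret in the main phase.} Work on \(\mathcal G_1\). Each \(u_s\) is the convolution of a function with Lipschitz constant \(\max_Z|z|\) and the Gaussian density with covariance \(v\,\mathrm{Id}\). Hence its second derivatives are \(O(v^{-1/2})\) and its third derivatives are \(O(v^{-1})\). Since \(u_{s-1}(y)=\E u_s(y+V^{1/2}g)\), Taylor's formula at \(y=y_{s-1}\) gives
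\begin{align*}
 u_{s-1}(y_{s-1})&=u_s(y)+\tfrac12\ip{\nabla^2u_s(y)}{V}+O(v^{-1}),\\
 u_s(y_s)&=u_s(y)+\ip{z_s}{Y_s}+\tfrac12\ip{\nabla^2u_s(y)}{Y_sY_s^\top}+O(v^{-1}).
\end{align*}
Subtract and sum over \(s\le t\), where \(t\le T\). This yields
\[
 u_t(y_t)-\sum_{s\le t}\ip{z_s}{Y_s}=u_0(0)+\mathcal M_t+O(T\varepsilon v^{-1/2})+O(T/v),
\]
where
\[
 \mathcal M_t=\tfrac12\sum_{s\le t}\ip{\nabla^2u_s(y_{s-1})}{Y_sY_s^\top-V_0}.
\]
Both error terms are \(O(x^{9/20})\). Given the pilot phase, \(\mathcal M\) is a martingale with \(O(x)\) steps of size \(O(x^{-9/20})\). Let \(\mathcal G_2=\{\max_{t\le T}|\mathcal M_t|\le x^{2/5}\}\). By the Azuma--Hoeffding inequality, \(\Prob_R(\mathcal G_1\cap\mathcal G_2^c)\le2\exp\{-x^{7/10}/C\}\).

Convexity of \(h\) gives \(u_t(y)\ge h(y)\ge\ip zy-\phi(z)\). So on \(\mathcal G_1\cap\mathcal G_2\), for as long as the main phase lasts,
\begin{equation}\label{eq:main-regret}
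 \sum_{s\le t}\ip{z-z_s}{Y_s}\le u_0(0)+\phi(z)+O(x^{9/20}),\qquad z\in Z .
\end{equation}
By Step 1, \(u_0(0)\le C\sqrt x\), and the right side is at most \(C\sqrt x\log x\). For large \(x\) the early exit is therefore not triggered on this event.

\emph{Step 3: the initial potential.} We claim that on \(\mathcal G_1\),
\begin{equation}\label{eq:u0}
 u_0(0)\le(\omega_\nu(R)+o(1))\sqrt x .
\end{equation}
Let \(\nu'=\nu\) if \(\nu\) is finite, and otherwise let \(\nu'\) be any finite positive number. Let \(N'\) be centred Gaussian with covariance \(V_0/m\), and define
\[
 \Omega_k(q)=\E\max_{z\in Z}\big\{\ip z{N'}-\nu'J_k(q,z)-k(\bar\ell(z)-m)\big\}.
\]
Fix \(k\) large enough that \(J_k\ge0\). For large \(x\) we have \(K\ge k\), and \((TV+v\,\mathrm{Id})/x\to V_0/m\). Since \(J_k\) is bounded, \eqref{eq:phi-approx} gives
\[
 u_0(0)\le\Big(\max_{|q|\le b}\Omega_k(q)+o(1)\Big)\sqrt x .
\]

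Now let \(k\to\infty\). If continuous functions on a compact set decrease pointwise, their maxima decrease to the supremum of the limit. We apply this first in \(z\) and then, after monotone convergence, in \(q\). With the convention \(0\cdot\infty=0\),
\[
 \max_{|q|\le b}\Omega_k(q)\ \downarrow\ \sup_{|q|\le b}\E\max_{z\in F}\big\{\ip z{N'}-\nu'J_\infty(q,z)\big\}.
\]
We may replace \(N'\) by \(N\). Indeed, \(N'\) has the law of \(N\) plus an independent centred multiple of \(\E_RY\), and \(\ip z{\E_RY}\) is constant on \(F\). By the theorems of Cram\'er and Sanov and the contraction principle \cite{dembo_zeitouni},
\[
 I_\infty(q)=\inf\{D(Q\|R):\E_Q\xi=q\}.
\]
Also, by the definition of \(P_z\) and the linearity of \(\ell\) in \(\xi\),
\[
 \frac{D(Q\|P_z)}{\theta_z}=\frac{D(Q\|R)}{\theta_z}+\ell(z,\E_Q\xi).
\]
The limit is therefore \(\omega_{\nu'}(R)\). This proves \eqref{eq:u0} for finite \(\nu\). For \(\nu=\infty\), let \(\nu'\to\infty\) and use Proposition~\ref{prop:data}.

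\emph{Step 4: the ruin probability.} Let \(\mathcal G_3=\{\tau\le(x+x^{19/20}/2)/m\}\), and let \(\mathcal G=\mathcal G_1\cap\mathcal G_2\cap\mathcal G_3\). By \eqref{eq:tau}, \(\Prob_R(\mathcal G_3^c)\le\exp\{-x^{9/10}/C\}\). Hence \(\Prob_R(\mathcal G^c)\le\exp\{-x^{0.54}\}\) for large \(x\).

On \(\mathcal G\), ruin occurs during the main phase, because \(t_0<x/b<\tau\le T\). The pilot phase contributes regret \(O(x^{3/8})\). For \(z\in F\), the bounds \eqref{eq:phi-approx}, \eqref{eq:main-regret} and \eqref{eq:u0} now give
\[
 \Reg_\tau(z)\le(\omega_\nu(R)+o(1))\sqrt x+nJ_K(q,z)\qquad\text{on }\mathcal G .
\]
Off \(\mathcal G\), the Cauchy--Schwarz inequality with \eqref{eq:safeguard} and \eqref{eq:tau-moments} gives
\[
 \E_R\big(e^{\theta_z\Reg_\tau(z)}\mathbf 1_{\mathcal G^c}\big)\le\exp\big\{-\tfrac12x^{0.54}+C\sqrt x\log^2x\big\}\le e^{-x^{0.53}} .
\]

It remains to average over a historical sample with law \(P_z\). We have
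\[
 \theta_znJ_K(q,z)=nI_K(q)+\theta_z\sum_{i\le n}\ell(z,\xi_i'),
\]
and the exponential of the last term changes the law of the sample from \(P_z\) to \(R\). So the average of \(e^{\theta_znJ_K(q,z)}\) equals the mean of \(e^{nI_K(q)}\) for a sample from \(R\). For each \(\lambda\), the variable \(\exp\{n(\ip\lambda q-\log\E_Re^{\ip\lambda\xi})\}\) then has mean one, and its logarithm is \(2bn\)-Lipschitz in \(\lambda\). A grid of mesh \(1/n\) in \(\{|\lambda|\le K\}\) bounds the mean of \(e^{nI_K(q)}\) by \(C(1+Kn)^{d+1}=e^{o(\sqrt x)}\). By \eqref{eq:identity},
\[
 \exp\{\theta_z\Delta^{\pi^*}_{P_z}(x)\}\le\exp\{\theta_z(\omega_\nu(R)+o(1))\sqrt x\}+e^{-x^{0.53}},
\]
uniformly in \(z\in F\). This proves (b).
\end{proof}

\begin{remark}[Unequal treatment of the laws in a fibre]
Let \(\nu<\infty\) and let \(\rho:Z\to\R\) be continuous. Add \(\sqrt x\rho(z)\) to \(\phi(z)\) in the policy, and subtract it from \(V_z\) in the lower bound. Both proofs are otherwise unchanged. They show that some policy has \(\Delta^\pi_{P_z}(x)\le(\rho(z)+o(1))\sqrt x\), uniformly on \(F\), if and only if
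\[
 \E\max_{z\in F}\Big\{\ip zN-\rho(z)-\nu\frac{D(Q\|P_z)}{\theta_z}\Big\}\le0\qquad\text{whenever }D(Q\|R)<\infty .
\]
This describes every continuous trade-off between the laws in a fibre. Theorem~\ref{thm:main} is the case of constant \(\rho\).
\end{remark}

\section{The exact cost under quadratic prices}\label{sec:quadratic}

Reinsurance priced by a variance principle, or trading with a quadratic cost, leads to
\[
 \ell(z,\xi)=A-\ip zY+\tfrac12\ip z{Hz},
\]
where \(H\) is a known positive definite matrix. Each fibre is now a single law, so the path to ruin does identify \(P\). The cost is that of estimating the optimal action along this path. The \emph{leader policy} starts from any \(z_1\) and plays \(z_{t+1}=\argmin_{z\in Z}L_t(z)\).

\begin{theorem}[Logarithmic cost]\label{thm:quadratic}
Let \(n=0\). Let \(P\in\mathcal P\) have an optimal action in the interior of \(Z\), let \(R\) be its ruin law, and suppose that \(\Sigma=\Cov_R(Y)\) is nonsingular.
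\begin{itemize}
\item[(a)] For every policy and every \(\eta>0\),
\[
 \liminf_{x\to\infty}\ \sup_{P'}\frac{\Delta^\pi_{P'}(x)}{\log x}\ge\tfrac12\tr(H^{-1}\Sigma),
\]
where the supremum is over \(P'\in\mathcal P\) with \(|\log(\dd P'/\dd P)|\le\eta\).
\item[(b)] The leader policy satisfies \(\Delta^\pi_P(x)\le(\tfrac12\tr(H^{-1}\Sigma)+o(1))\log x\).
\end{itemize}
\end{theorem}

In terms of the ruin probability, learning here costs the polynomial factor \(x^{\gamma(P)\tr(H^{-1}\Sigma)/2+o(1)}\). The proof is in Appendix~\ref{app:proofs}.

\section{Examples}\label{sec:examples}

Both examples have linear prices and no historical data.

\subsection{Instruments with separate limits}

Let \(Z=\prod_{j\le d}[0,\bar z_j]\). The instruments may be quota shares, reinsurance layers or assets. Let \(\mathcal J=\{j:\E_RY_j=0\}\) and \(\sigma_j^2=\Var_R(Y_j)\). On \(F\), the coordinates in \(\mathcal J\) are free and the others sit at an endpoint. Since \(\E(N_j)_+=\sigma_j/\sqrt{2\pi m}\),
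\[
 \omega_0(R)=\frac1{\sqrt{2\pi m}}\sum_{j\in\mathcal J}\bar z_j\sigma_j .
\]
The set \(\mathcal J\) contains every instrument that the informed insurer uses strictly between its limits. Each of these adds its own term to the cost, whatever the correlations between them.

\subsection{Rademacher claims and returns}

Let \(A\) and \(Y\) be independent with values \(\pm1\). Let \(p=\Prob(A=1)<1/2\) and \(r=\Prob(Y=1)>1/2\), and take \(Z=[0,\bar z]\) with \(\bar z<1\). The minimum of \(\E e^{-\theta zY}\) over real \(z\) is \(\beta=2\sqrt{r(1-r)}\). Solving \(\beta(pe^\gamma+(1-p)e^{-\gamma})=1\) gives
\[
 m=\sqrt{1-16\,p(1-p)\,r(1-r)},\qquad
 \gamma=\log\frac{1+m}{2\beta p},\qquad
 z^*=\frac1{2\gamma}\log\frac r{1-r},
\]
provided that \(z^*<\bar z\). Under \(R\), the claim \(A\) has mean \(m\) and the return \(Y\) is an independent fair coin. A path to ruin thus reveals the product \(p(1-p)r(1-r)\) but not its factors. The previous example gives
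\[
 \omega_0(R)=\frac{\bar z}{\sqrt{2\pi m}} .
\]
For \(p=0.4\), \(r=0.6\) and \(\bar z=1/2\), we find \(m=0.28\), \(\gamma\approx0.490\) and \(z^*\approx0.413\). An insurer who does not invest has exponent \(\log1.5\approx0.405\), and so loses about \(17\%\) of its capital. The optimal learner loses asymptotically \(0.38\sqrt x\).

\section{Conclusion}

We have determined how much capital an unknown law costs an insurer who can revise its decisions. On the exponential scale the cost is zero, although fixed decisions lose a constant fraction of the capital. Under linear prices the cost is \(\omega_\nu\sqrt x\), and under quadratic prices it is \(\frac12\tr(H^{-1}\Sigma)\log x\).

Since a ruin tolerance \(\delta\) requires capital of order \(\log(1/\delta)\), two scales of data emerge. Choosing the capital is a problem on the scale \(n\asymp\log(1/\delta)\) identified in \cite{hvz}. For using that capital well, the critical scale is only \(n\asymp\sqrt{\log(1/\delta)}\).

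The exact constants are proved for bounded, independent and fully observed periods. We have not treated heavy tails or partial observation. For \(n\gg\sqrt x\) we have shown only that the cost is \(o(\sqrt x)\); Proposition~\ref{prop:data} suggests the order \(x/n\).

\appendix

\section{Proofs of the remaining results}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:data}]
Let \(\|\cdot\|\) be the norm of \(L^2(R)\), and let \(\mathsf h(P,Q)^2=\int(\sqrt{\dd P}-\sqrt{\dd Q})^2\). Recall that \(\mathsf h(P,Q)^2\le D(Q\|P)\). Take \(z,z'\in F\). The functions \(\theta_z\ell(z,\cdot)\) are uniformly bounded, so
\[
 \|\theta_z\ell(z)-\theta_{z'}\ell(z')\|\le C\,\mathsf h(P_z,P_{z'}).
\]
Taking means under \(R\) shows that \(m|\theta_z-\theta_{z'}|\) obeys the same bound. Therefore
\begin{equation}\label{eq:hellinger}
 m\Var\ip{z-z'}N=\|\ell(z)-\ell(z')\|^2\le C\,\mathsf h(P_z,P_{z'})^2 .
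\end{equation}
If the fibre is a single law, then \(\ip zN\) does not depend on \(z\in F\), and \(0\le\omega_\nu\le\omega_0=0\).

For the upper bound, fix \(Q\) and let \(z'\) minimize \(D(Q\|P_z)\) over \(F\). The triangle inequality gives \(\mathsf h(P_z,P_{z'})^2\le4D(Q\|P_z)\). By \eqref{eq:hellinger} there is \(\kappa>0\), independent of \(Q\), with \(D(Q\|P_z)/\theta_z\ge\kappa\Var\ip{z-z'}N\). Since \(\E\ip{z'}N=0\), for \(\nu>0\),
\[
 \omega_\nu\le\E\sup_{w\in\R^d}\big\{\ip wN-\kappa\nu\Var\ip wN\big\}\le\frac d{4\kappa\nu}.
\]
Together with \(\omega_\nu\le\omega_0<\infty\), this gives the upper bound.

For the lower bound, choose \(z_0,z_1\in F\) with \(P_{z_0}\ne P_{z_1}\). Their losses differ, so \(\ip{z_1-z_0}N\) has positive variance. Put \(z_s=z_0+s(z_1-z_0)\) and \(Q=P_{z_0}\). Since \(\theta_z\) is Lipschitz, \(|\log(\dd Q/\dd P_{z_s})|\le Cs\), and hence \(D(Q\|P_{z_s})\le Cs^2\). Comparing \(z_0\) with \(z_s\) for \(s=1/(1+\nu)\) gives
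\[
 \omega_\nu\ge\E\big(s\ip{z_1-z_0}N-C\nu s^2\big)_+\ge\frac1{1+\nu}\,\E\big(\ip{z_1-z_0}N-C\big)_+ ,
\]
and the last expectation is positive.

Finally, if the affine function \(\bar\ell\) is minimized at an inner point of a segment, the whole segment lies in \(F\). By \eqref{eq:hellinger}, points of the segment with different losses give different laws.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Write \(|w|_*^2=\ip w{H^{-1}w}\) and \(\mu=\E_RY\). By Lemma~\ref{lem:fibre}, the optimal action is \(z^*=H^{-1}\mu\).

(a) Since \(\Sigma\) is nonsingular, the tilted laws proportional to \(e^{\ip\lambda Y}\dd R\) can be parametrized near \(\lambda=0\) by the mean \(\mu'\) of \(Y\). Call them \(R_{\mu'}\). The Fisher information for \(\mu'\) is \(\Cov_{R_{\mu'}}(Y)^{-1}\). For \(\mu'\) in a small ball around \(\mu\), the law \(R_{\mu'}\) is a ruin law with \(F=\{H^{-1}\mu'\}\). By Lemma~\ref{lem:fibre}, it is the ruin law of some \(P^{\mu'}\in\mathcal P\). By continuity, \(|\log(\dd P^{\mu'}/\dd P)|\le\eta\) if the ball is small enough.

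Under \(R_{\mu'}\) we have \(\bar\ell(z)-m=\frac12|Hz-\mu'|_*^2\). Since \(\tau>x/b\), inequality \eqref{eq:jensen} gives
\[
 \Delta^\pi_{P^{\mu'}}(x)\ge-b+\frac12\sum_{t\le x/b}\E_{R_{\mu'}}|Hz_t-\mu'|_*^2 .
\]
Average over a smooth prior on the ball that vanishes at the boundary and has finite Fisher information matrix \(\mathcal I_0\). Let \(\bar{\mathcal I}\) be the prior mean of \(\Cov_{R_{\mu'}}(Y)^{-1}\). The van Trees inequality \cite{gill_levit,vantrees} states that any estimator of \(\mu'\) from \(k\) observations has Bayes mean square error matrix at least \((k\bar{\mathcal I}+\mathcal I_0)^{-1}\). The vector \(Hz_t\) is such an estimator, with \(k=t-1\). The average of the right side is therefore at least \((\frac12\tr(H^{-1}\bar{\mathcal I}^{-1})-o(1))\log x\). As the ball shrinks, \(\bar{\mathcal I}^{-1}\to\Sigma\).

(b) By telescoping,
\[
 S_t-\min_ZL_t=\sum_{s\le t}\{L_s(z_s)-L_s(z_{s+1})\}.
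\]
The function \(L_s\) is quadratic with Hessian \(sH\). Since \(z_s\) minimizes \(L_{s-1}\) on \(Z\), we have \(\ip{\nabla L_{s-1}(z_s)}{w}\ge0\) for \(w=z_{s+1}-z_s\). Hence
\[
 L_s(z_s)-L_s(z_{s+1})\le\ip{Y_s-Hz_s}w-\frac s2\ip w{Hw}\le\frac{|Y_s-Hz_s|_*^2}{2s}.
\]
In particular \(\Reg_t(z^*)\le C\log(t+1)\) on every path.

Fix a small \(\varepsilon>0\). Let \(\mathcal G\) be the event that \(\tau\le2x/m\) and that the mean \(\bar Y_t\) of \(Y_1,\dots,Y_t\) satisfies \(|\bar Y_t-\mu|\le\varepsilon\) for all \(t\ge\log^2x\). By Hoeffding's inequality and \eqref{eq:tau}, \(\Prob_R(\mathcal G^c)\) decays faster than any power of \(x\). By \eqref{eq:tau}, every moment of \(\tau\) grows at most polynomially in \(x\). So the Cauchy--Schwarz inequality shows that \(\mathcal G^c\) contributes \(o(1)\) to the right side of \eqref{eq:identity}.

On \(\mathcal G\) we have \(Hz_{t+1}=\bar Y_t\) for \(t\ge\log^2x\), because \(z^*\) is interior. Therefore
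\[
 \Reg_\tau(z^*)\le C\log\log x+C\varepsilon\log x+\sum_{s\le2x/m}\frac{|Y_s-\mu|_*^2}{2s},
\]
with \(C\) independent of \(\varepsilon\). The variables \(|Y_s-\mu|_*^2\) are independent and bounded, with mean \(\tr(H^{-1}\Sigma)\). Since \(\sum s^{-2}<\infty\), Hoeffding's lemma bounds the exponential moment of order \(\gamma(P)\) of the last sum by \(Cx^{\gamma(P)\tr(H^{-1}\Sigma)/2}\). Apply \eqref{eq:identity} and let \(\varepsilon\downarrow0\).
\end{proof}

\end{document}
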